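\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\ud{\,\mathrm d}
\newcommand\e{\varepsilon}
\newcommand\LL{\mathcal L}
\newcommand\NN{\mathcal N}
\newcommand\Rot{\mathsf R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}
\parindent=0pt

\title[Rotating 3-solitary waves]{Rotating 3-solitary waves and non-convergence for the damped cubic fourth-order Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B40 (primary), 35L76, 35K30, 35C08}

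\begin{abstract}
We disprove soliton resolution with fixed profiles for the damped equation
\[
\partial_{tt}u+2\alpha\partial_tu+\Delta^2u-\beta\Delta u+u-u^3=0
\]
on $\RR^3$, and for the associated gradient flow, for every $\alpha>0$ and an open dense set of $\beta$ in a left neighborhood of $2$.

From initial data in the Schwartz class, we obtain a global solution made of three solitary waves. Two of them move away to distance of order $\log t$. The third one stays at the origin and turns by an angle of order $\log t$. The local limit set of the solution is thus a circle of equilibria, although the energy is analytic and decreasing. The rotation is caused by the oscillating tails of chiral bound states, which we also construct.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
This paper is concerned with the real-valued solutions of
\begin{equation}\label{eq}
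\tau\partial_{tt}u+2\alpha\partial_tu+Pu-u^3=0,\qquad P=\Delta^2-\beta\Delta+1,\qquad (t,x)\in[0,\infty)\times\RR^3,
\end{equation}
where $\alpha>0$, $|\beta|<2$ and $\tau\in\{0,1\}$. For $\tau=1$, this is the focusing fourth-order Klein-Gordon (or plate) equation with damping. For $\tau=0$, it is a gradient flow of the functional
\[
E(u)=\tfrac12\langle Pu,u\rangle-\tfrac14\int u^4 .
\]
Here $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2$, and $\langle Pu,u\rangle\simeq\|u\|_{H^2}^2$.

The map $u\mapsto u^3$ is locally Lipschitz on $H^s(\RR^3)$ for $s\ge2$. Hence \eqref{eq} is locally well-posed for $\vec u=(u,\tau\partial_tu)$ in $H^2\times L^2$, higher regularity is propagated, and a solution continues as long as it is bounded. Moreover,
\[
\frac{\ud}{\ud t}\Big\{E(u)+\frac\tau2\|\partial_tu\|_{L^2}^2\Big\}=-2\alpha\|\partial_tu\|_{L^2}^2 .
\]

A \emph{bound state} is a nonzero solution $q\in H^2$ of $Pq=q^3$. For dissipative equations of this kind, concentration-compactness decomposes a bounded solution into decoupled bound states along subsequences of times. It does not say whether these bound states depend on the subsequence. The question is thus whether every bounded solution has the following property.

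\begin{definition}\label{def:res}
A global solution $u$ \emph{resolves with fixed profiles} if there exist $K\ge0$, bound states $p_1,\dots,p_K$ and functions $\xi_k:[0,\infty)\to\RR^3$ such that, as $t\to\infty$,
\[
\Big\|u(t)-\sum_{k=1}^Kp_k(\cdot-\xi_k(t))\Big\|_{H^2}\to0,\qquad |\xi_k(t)-\xi_l(t)|\to\infty\quad\text{for }k\ne l.
\]
\end{definition}

We show that the answer is negative for \eqref{eq}.

\subsection{Main results}
We write $x=(x_\perp,x_3)\in\RR^2\times\RR$. Let $\Rot_\theta$ be the rotation of angle $\theta$ about the $x_3$-axis, and set
\[
q^\theta(x)=q(\Rot_{-\theta}x),\qquad \Omega=x_1\partial_2-x_2\partial_1,\qquad \LL_q=P-3q^2 .
\]

\begin{theorem}[Non-convergence]\label{th:1}
There exist $\beta_0<2$ and an open dense subset $\mathcal B$ of $(\beta_0,2)$ with the following property. For all $\beta\in\mathcal B$, $\alpha>0$ and $\tau\in\{0,1\}$, equation \eqref{eq} has a global solution, bounded in $H^2\times L^2$ and with initial data in the Schwartz class, such that:
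\begin{enumerate}
\item the set of limit points of $u(t)$ in $L^\infty_{\rm loc}$ as $t\to\infty$ is a circle $\{q_0^\theta:\theta\in\RR/2\pi\mathbb Z\}$ of distinct bound states;
\item $u$ does not resolve with fixed profiles.
\end{enumerate}
\end{theorem}

To describe this solution, we parametrize $\beta$ by
\[
\beta=2\cos2\gamma,\qquad 0<\gamma<\tfrac\pi2,\qquad \lambda=e^{i\gamma}=\mu+i\omega .
\]
Then $P=(\lambda^2-\Delta)(\bar\lambda^2-\Delta)$, and the fundamental solution of $P$ is
\begin{equation}\label{green}
\Gamma(x)=\frac{e^{-\mu|x|}\sin\omega|x|}{8\pi\mu\omega|x|}=\re\frac{c_\Gamma\, e^{-\lambda|x|}}{|x|},\qquad c_\Gamma=\frac{i}{8\pi\mu\omega}.
\end{equation}
A function $q$ is \emph{axially odd} if $q(-x_\perp,x_3)=-q(x)$. An axially odd bound state $q$ is \emph{non-degenerate} if the kernel of $\LL_q$ on axially odd functions is $\spn\{\partial_3q,\Omega q\}$. These two functions are always independent, since $q$ decays and is not invariant by rotation. The tail of $q$ near the axis is governed by
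\[
A(q)=(A_1,A_2)=\int q^3(x)\,x_\perp e^{-\lambda x_3}\ud x\in\mathbb C^2,\qquad J(q)=\im(A_1\bar A_2).
\]

\begin{definition}\label{def:adm}
A pair $(q_0,q_1)$ of non-degenerate axially odd bound states is \emph{admissible} if
\begin{enumerate}
\item $q_0$ is even in $x_3$ and $A(q_0)=(A_0,0)$ with $A_0\neq0$;
\item $2|J(q_1)|>\omega|A(q_1)|^2$;
\item $\|\partial_3q_1\|_{L^2}<\omega\|\Omega q_1\|_{L^2}$.
\end{enumerate}
\end{definition}

The essential condition is (ii). A reflection in a plane containing the axis changes the sign of $J$, so (ii) asks $q_1$ to be sufficiently chiral. For $y=(z,\theta,\vartheta)\in\RR^3$, set
\begin{equation}\label{def:R}
R(y)=R_0+R_++R_-,\qquad R_0=q_0^\theta,\qquad R_\pm(x)=q_1^\vartheta(x_\perp,\pm x_3-z).
\end{equation}

\begin{theorem}[Rotating $3$-solitary waves]\label{th:2}
Let $|\beta|<2$, $\alpha>0$, $\tau\in\{0,1\}$, and let $(q_0,q_1)$ be admissible. There exist a global solution $u$ of \eqref{eq} with initial data in the Schwartz class, a $\mathcal C^1$ function $y=(z,\theta,\vartheta)$ and $c_*\ne0$ such that, as $t\to\infty$,
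\begin{gather}
\|u(t)-R(y(t))\|_{H^2}+\tau\|\partial_tu(t)\|_{L^2}\lesssim t^{-\frac45},\label{th2:a}\\
\mu z(t)=\log t-2\log\log t+O(1),\qquad \theta(t)=c_*z(t)+O(1).\label{th2:b}
\end{gather}
\end{theorem}

\begin{theorem}[Existence of admissible pairs]\label{th:3}
There exists $\gamma_0>0$ such that an admissible pair exists for all $\gamma$ in an open dense subset of $(0,\gamma_0)$.
\end{theorem}

The mechanism is explained in \S\ref{S:2.4}.

\begin{remark}
The solution of Theorem~\ref{th:2} does resolve if time-dependent rotations are allowed in Definition~\ref{def:res}. What we prove is that such rotations cannot be dispensed with, even for a solitary wave that does not move. The proof needs $\omega\ne0$, and so it does not apply to the second-order damped Klein-Gordon equation, whose tails do not oscillate. The restriction on $\beta$ comes only from Theorem~\ref{th:3}; we do not know whether admissible pairs exist for every $|\beta|<2$.
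\end{remark}

\subsection{Previous results}
On bounded domains, precompact solutions of semilinear heat and damped wave equations with analytic nonlinearity converge to one equilibrium, by the {\L}ojasiewicz--Simon inequality \cite{S,HJ}. The counterexamples of \cite{PS,JP} use non-analytic nonlinearities that depend on $x$. On the whole space, non-convergent solutions are known for data that decay slowly or not at all \cite{ER,PY}, while convergence holds for localized nonnegative solutions of heat equations \cite{BJP}.

For the second-order damped Klein-Gordon equation, the decomposition along subsequences is proved in \cite{F,LZ}. The profiles are known to be fixed for radial solutions \cite{BRS}, in dimension one \cite{CMY}, and when the only profile is a non-degenerate bound state \cite{CY}. Multi-solitary waves made of ground states are constructed or classified in \cite{F,CMYZ,CD,I}. For the undamped energy-critical wave equation, counterexamples to resolution with fixed profiles were recently given in \cite{CHS1,CHS2}. In that conservative setting, radiation is available to drive the profile, whereas here it is damped. To our knowledge, Theorem~\ref{th:1} is the first published counterexample for a dissipative equation with analytic nonlinearity. We refer to \cite{L} for solitary waves of the undamped fourth-order equation.

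Several tools are borrowed. The energy functional with a cross term and the coordinates for the unstable directions are adapted from Côte, Martel, Yuan and Zhao \cite{CMYZ}, and modulation of rotations appears in \cite{CY}. The shooting argument is Wa\.zewski's principle, in the form used in \cite{CMM,CMYZ}. Gradient trajectories that wind forever are classical for non-analytic functions in finite dimension \cite{PdM}. That oscillating tails bind pulses together is also well known \cite{GO,BCT,ZM}, and we use the Lyapunov--Schmidt method of \cite{FW} for this purpose. Finally, Lemma~\ref{le:Q} follows the strategy of \cite{FL}, together with the variation diminishing property \cite{K}. General non-degeneracy results for mixed dispersion are given in \cite{U}; we include a short proof of the case we need.

\medskip
Section~\ref{S:2} studies the flow near the functions \eqref{def:R}. Section~\ref{S:3} contains the proof of Theorem~\ref{th:2} and deduces Theorem~\ref{th:1} from Theorems~\ref{th:2} and~\ref{th:3}. Section~\ref{S:4}, which is independent of Sections~\ref{S:2} and~\ref{S:3}, is devoted to Theorem~\ref{th:3}.

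\subsection{Basic facts on bound states}
By \eqref{green}, $|\Gamma|+|\nabla\Gamma|\lesssim e^{-\mu|x|}$. This bound, and the constants in (i) below, are locally uniform in $\gamma\in[0,\frac\pi2)$, with $\Gamma=e^{-|x|}/8\pi$ for $\gamma=0$.

\begin{lemma}\label{le:decay}
Let $q$ be a bound state and $0<\nu<\mu$.
\begin{enumerate}
\item \emph{Decay.} There exists $\epsilon_\nu>0$ such that, if $\Sigma\subset\RR^3$, $|q|\le C_0$ on $\RR^3$ and $|q|\le\epsilon_\nu$ where $\dist(x,\Sigma)\ge r_0$, then
\[
|q(x)|\le C(\nu,C_0,r_0)\,e^{-\nu\dist(x,\Sigma)}.
\]
Moreover, $q$ and all its derivatives are $O(e^{-\nu|x|})$.
\item \emph{Spectrum.} The part of the spectrum of $\LL_q$ in $(-\infty,0]$ consists of finitely many eigenvalues of finite multiplicity. The eigenfunctions and all their derivatives are $O(e^{-\nu|x|})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m_n=\exp(\nu\min(n,\dist(\cdot,\Sigma)))$. From $q=\Gamma*q^3$,
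\[
\|m_nq\|_{L^\infty}\le\|e^{\nu|x|}\Gamma\|_{L^1}\big(\epsilon_\nu^2\|m_nq\|_{L^\infty}+C_0^3e^{\nu r_0}\big).
\]
Choose $\epsilon_\nu$ small and let $n\to\infty$. Since $q\to0$ at infinity, we may take $\Sigma=\{0\}$. Derivatives are estimated by induction from $\nabla q=\nabla\Gamma*q^3$.

(ii) The essential spectrum of $\LL_q$ is that of $P$, which is positive. If $\LL_qY=-\kappa Y$ with $\kappa\ge0$, then $Y=(P+\kappa)^{-1}(3q^2Y)$. The kernel of $(P+\kappa)^{-1}$ has the form \eqref{green}, with a decay rate $\mu_\kappa$ given by $2\mu_\kappa^2=\sqrt{1+\kappa}+\beta/2\ge2\mu^2$. The decay follows from (i).
\end{proof}

From now on, $\nu=\frac{19}{20}\mu$. We apply Lemma~\ref{le:decay} with a slightly larger rate. Thus, if two of the functions in that lemma are centered at distance $D$ from each other, their product is $O(e^{-\nu D})$ in $L^1\cap L^2$. We also use the following identity. If $U_1,\dots,U_n$ are bound states, then
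\begin{equation}\label{Esum}
E\Big(\sum_lU_l\Big)=\sum_lE(U_l)-\sum_{l<l'}\langle U_l^3,U_{l'}\rangle+\mathcal R,
\end{equation}
where $\mathcal R$ is a linear combination of terms $\langle U_lU_{l'},U_mU_{m'}\rangle$ with $l\ne l'$ and $m\ne m'$. This follows by expanding $E$ and using $PU_l=U_l^3$.

\section{Dynamics of three solitary waves}\label{S:2}
In this section and the next one, $(q_0,q_1)$ is an admissible pair. We work in the class $\mathcal X$ of axially odd functions that are even in $x_3$. It contains $R(y)$ and is preserved by the flow. For $z\gg1$, we set
\[
h=h(z)=z^{-2}e^{-\mu z},\qquad \psi=\vartheta-\theta,\qquad G=R^3-R_0^3-R_+^3-R_-^3,
\]
\[
\LL=P-3R^2,\qquad \Phi_i=\partial_{y_i}R .
\]
Note that $e^{-\nu z}\lesssim h^{9/10}$. Unless otherwise stated, constants depend only on $\alpha,\gamma,q_0,q_1$.

\subsection{Nonlinear interactions}
With $(A_1,A_2)=A(q_1)$ and $J=J(q_1)$, define
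\[
B(\psi)=A_1\cos\psi-A_2\sin\psi,\qquad V(y)=z^{-2}\re\big(K_0e^{-\lambda z}B(\psi)\big),\qquad K_0=-2c_\Gamma\lambda A_0 .
\]

\begin{lemma}\label{le:int}
For $z$ large, the following hold.
\begin{enumerate}
\item \emph{Bounds.} $\|G\|_{L^2}+\|\LL\Phi_i\|_{L^2}\lesssim h^{9/10}$.
\item \emph{Asymptotics.} $\langle G,\Phi_i\rangle=-\partial_{y_i}[E(R(y))]=-\partial_{y_i}V+O(h/z)$.
\item \emph{Absence of critical points.} $|\nabla V|\simeq h$.
\item \emph{Phase.} Let $\iota$ be the sign of $J$. There exist a smooth periodic function $\varrho$ and a diffeomorphism $\chi$ of $\RR$, with $\chi(\psi)-\iota\psi$ periodic, such that
\[
V=h(z)e^{\varrho(\psi)}\cos\Theta,\qquad \Theta=\chi(\psi)-\omega z .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $PR-R^3=-G$, and so $\LL\Phi_i=-\partial_{y_i}G$. Each term of $G$ and of $\partial_{y_i}G$ contains two factors with different centers.

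(ii) The first equality is $E'(R)=-G$. In \eqref{Esum}, the remainder and the term $\langle R_+^3,R_-\rangle$ are $O(e^{-2\nu z})$, together with their derivatives in $y$. By symmetry, it remains to compute $-2\langle R_0^3,R_+\rangle$.

Let $f_0,f_1$ be axially odd and $O(e^{-2\mu|x|})$, and consider
\[
\mathcal I(f_0,f_1)=\iint f_0(x)f_1(x')\Gamma(z\mathbf e_3+X)\ud x\ud x',\qquad X=\Rot_\vartheta x'-\Rot_\theta x .
\]
Since $q_1=\Gamma*q_1^3$, we have $\langle R_0^3,R_+\rangle=\mathcal I(q_0^3,q_1^3)$. For $|X|\le z^{1/4}$,
\[
\frac{e^{-\lambda|z\mathbf e_3+X|}}{|z\mathbf e_3+X|}=\frac{e^{-\lambda(z+X_3)}}z\Big(1-\frac{X_3}z-\frac{\lambda|X_\perp|^2}{2z}+O\Big(\frac{(1+|X|)^4}{z^2}\Big)\Big).
\]
Both $\Gamma(z\mathbf e_3+X)$ and the explicit terms above are $O(e^{-\mu z}e^{\mu|X|}(1+|X|)^2)$. Hence the region $|X|>z^{1/4}$ contributes $O(e^{-\mu z-cz^{1/4}})$. By oddness, the only explicit term with nonzero integral is the cross term $-2\,\Rot_\theta x_\perp\cdot\Rot_\vartheta x'_\perp$ in $|X_\perp|^2$. Therefore
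\[
\mathcal I(f_0,f_1)=\re\Big[\frac{c_\Gamma\lambda e^{-\lambda z}}{z^2}\Big(\Rot_\theta\!\int f_0\,x_\perp e^{\lambda x_3}\Big)\cdot\Big(\Rot_\vartheta\!\int f_1\,x_\perp e^{-\lambda x_3}\Big)\Big]+O\Big(\frac hz\Big),
\]
where the dot product is bilinear. By Definition~\ref{def:adm} (i), this gives $-2\langle R_0^3,R_+\rangle=V+O(h/z)$.

Differentiating $\mathcal I$ in $z$, $\theta$ or $\vartheta$ amounts to replacing $f_1$ by $-\partial_3f_1$, $f_0$ by $-\Omega f_0$, or $f_1$ by $-\Omega f_1$. The same formula applies to these functions, and (ii) follows by integration by parts.

(iii) A direct computation gives $\im(\bar BB')=J$ and
\[
\re(\bar BB')=-\tfrac12\big(|A_1|^2-|A_2|^2\big)\sin2\psi-\re(A_1\bar A_2)\cos2\psi .
\]
In particular $B$ does not vanish, and $|\re(\bar BB')|^2\le\frac14|A(q_1)|^4-J^2$. Since $\mu^2+\omega^2=1$, Definition~\ref{def:adm} (ii) is equivalent to $\mu^2J^2>\omega^2(\frac14|A(q_1)|^4-J^2)$. Thus, for all $\psi$,
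\[
\im(\bar\lambda\bar BB')=\mu J-\omega\re(\bar BB')\ne0 .
\]
This means that $\lambda$ and $B'/B$ are linearly independent over $\RR$, uniformly in $\psi$ by periodicity. Let $Z=z^{-2}K_0e^{-\lambda z}B$, so that $|Z|\simeq h$. Then
\[
\partial_zV=-\re(\lambda Z)+O(h/z),\qquad \partial_\vartheta V=-\partial_\theta V=\re\big((B'/B)Z\big),
\]
and (iii) follows.

(iv) Write $K_0B=e^{\varrho+i\chi}$. Then $\chi'=J/|B|^2$. Moreover, $B$ describes an ellipse centered at $0$ once per period, so that $\chi(\psi+2\pi)=\chi(\psi)+2\pi\iota$.
\end{proof}

\subsection{Decomposition around the sum of three solitary waves}
We first list the nonpositive directions of $\LL$. Take an orthonormal family of eigenfunctions $Y$ for all the nonpositive eigenvalues of $\LL_{q_0}$ on $\mathcal X$, and form the functions $Y^\theta$. Do the same for $\LL_{q_1}$ on axially odd functions, and form
\[
\tfrac1{\sqrt2}\big[Y^\vartheta(x_\perp,x_3-z)+Y^\vartheta(x_\perp,-x_3-z)\big].
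\]
Denote all these functions by $Y_j\in\mathcal X$, and the corresponding eigenvalues by $-\kappa_j\le0$. By Lemma~\ref{le:decay},
\begin{equation}\label{Yj}
|\langle Y_j,Y_l\rangle-\delta_{jl}|+\|(\LL+\kappa_j)Y_j\|_{L^2}\lesssim h^{9/10}.
\end{equation}
By non-degeneracy, and since $\partial_3q_0\notin\mathcal X$, the $Y_j$ with $\kappa_j=0$ span the same space as $\Phi_1,\Phi_2,\Phi_3$. Define $\sigma_j\ge0$ and $\zeta_j$ by
\[
\tau\sigma_j^2+2\alpha\sigma_j=\kappa_j,\qquad \zeta_j=2\alpha+\tau\sigma_j .
\]
For a smooth solution $u(t)\in\mathcal X$ and a function $y(t)$, set
\[
\e=u-R(y),\qquad \eta=\partial_tu,\qquad \NN^2=\|\e\|_{H^2}^2+\tau\|\eta\|_{L^2}^2,\qquad a_j=\langle\zeta_j\e+\tau\eta,Y_j\rangle .
\]
Let $a\in\RR^m$ be the vector of those $a_j$ for which $\kappa_j>0$. Equation \eqref{eq} becomes
\begin{equation}\label{syst}
\partial_t\e=\eta-\partial_tR,\qquad \tau\partial_t\eta=-2\alpha\eta-\LL\e+S,\qquad S=G+3R\e^2+\e^3 .
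\end{equation}
We impose the orthogonality conditions
\begin{equation}\label{ortho}
\langle2\alpha\e+\tau\eta,\Phi_i\rangle=0,\qquad i=1,2,3,
\end{equation}
which mean that $a_j=0$ whenever $\kappa_j=0$. Finally, let $I_k=\|\Omega q_k\|_{L^2}^2$, $I'=\langle\partial_3q_1,\Omega q_1\rangle$ and
\[
M=\begin{pmatrix}2\|\partial_3q_1\|_{L^2}^2&0&2I'\\0&I_0&0\\2I'&0&2I_1\end{pmatrix}.
\]
This matrix is positive definite, and $\langle\Phi_i,\Phi_l\rangle=M_{il}+O(h^{9/10})$.

\begin{lemma}\label{le:dec}
Assume that \eqref{ortho} holds at $t=0$. There is a $\mathcal C^1$ function $y(t)$, depending continuously on $(\vec u(0),y(0))$, for which \eqref{ortho} holds as long as $z$ is large and $\NN$ is small. At times where
\begin{equation}\label{regime}
z\gg1,\qquad \NN\le h^{2/3},
\end{equation}
the following estimates hold.
\begin{enumerate}
\item \emph{Geometric parameters.}
\begin{equation}\label{eq:y}
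2\alpha M\dot y=-\nabla_y[E(R(y))]+O(h^{4/3})=-\nabla V+O(h/z).
\end{equation}
In particular, $|\dot y|\lesssim h$ and $|\dot h|\lesssim h^2$.
\item \emph{Exponential directions.} $|\dot a_j-\sigma_ja_j|\lesssim h^{9/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{syst}, the time derivative of the left-hand side of \eqref{ortho} vanishes if and only if
\[
\sum_l\big[2\alpha\langle\Phi_i,\Phi_l\rangle-\langle2\alpha\e+\tau\eta,\partial_{y_l}\Phi_i\rangle\big]\dot y_l=\langle S,\Phi_i\rangle-\langle\e,\LL\Phi_i\rangle .
\]
The matrix on the left is $2\alpha M+O(h^{9/10}+\NN)$. So this is an ordinary differential equation for $y$, whose coefficients are smooth in $y$ and $\vec u(t)$. We take it as the definition of $y(t)$.

Proof of (i). Under \eqref{regime}, Lemma~\ref{le:int} shows that the right-hand side is $\langle G,\Phi_i\rangle+O(h^{4/3})=O(h)$. This gives $|\dot y|\lesssim h$, and then \eqref{eq:y}.

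Proof of (ii). By \eqref{syst},
\[
\partial_t(\zeta_j\e+\tau\eta)=\tau\sigma_j\eta-\LL\e+S-\zeta_j\partial_tR .
\]
Take the scalar product with $Y_j$. Then use \eqref{Yj}, the relation $\kappa_j=\sigma_j\zeta_j$, and the bounds $\|S\|_{L^2}\lesssim h^{9/10}$ and $\|\partial_tR\|_{L^2}+\|\partial_tY_j\|_{L^2}\lesssim h$.
\end{proof}

\subsection{Energy estimates}
For $0<\rho\le\alpha/2$, set
\[
\mathcal E=\tau\|\eta\|_{L^2}^2+\langle\LL\e,\e\rangle+2\rho\big(\tau\langle\e,\eta\rangle+\alpha\|\e\|_{L^2}^2\big).
\]

\begin{lemma}\label{le:ener}
For $\rho$ small enough, there exist $c,C>0$ such that, under \eqref{ortho} and \eqref{regime}, the following hold.
\begin{enumerate}
\item \emph{Coercivity.} $c\NN^2-C|a|^2\le\mathcal E\le C\NN^2$.
\item \emph{Dissipation.} $\dot{\mathcal E}\le-c\,\mathcal E+C(|a|^2+h^{9/5})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i). We first claim that, for $z$ large and all $\e\in H^2\cap\mathcal X$,
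\begin{equation}\label{coer1}
\mathcal Q(\e):=\langle\LL\e,\e\rangle+\sum_j(\kappa_j+\alpha^2)\langle\e,Y_j\rangle^2\ge c\|\e\|_{H^2}^2 .
\end{equation}
Let $\mathcal Q_0$ and $\mathcal Q_1$ be the analogous forms for $q_0$ and $q_1$ alone. By the spectral theorem, they are positive on nonzero functions of the corresponding symmetry classes.

If \eqref{coer1} fails, there are $z_n\to\infty$ and $\e_n$ with $\langle P\e_n,\e_n\rangle=1$ and $\limsup\mathcal Q(\e_n)\le0$. Undo the rotation and translation of $R_0$, respectively of $R_+$, and extract weak limits $\e^0$, respectively $\e^1$, in $H^2$. The three centers separate, so that
\[
\delta_*:=1-\langle P\e^0,\e^0\rangle-2\langle P\e^1,\e^1\rangle\ge0 .
\]
By local compactness, $\mathcal Q(\e_n)\to\delta_*+\mathcal Q_0(\e^0)+2\mathcal Q_1(\e^1)$. Hence $\e^0=\e^1=0$ and $\delta_*=0$, which is absurd.

Next, $\langle\e,Y_j\rangle=(a_j-\tau\langle\eta,Y_j\rangle)/\zeta_j$. If $\tau=1$, then $\zeta_j^2=\kappa_j+2\alpha\zeta_j\ge\kappa_j+4\alpha^2$. In both cases, using \eqref{Yj} and \eqref{ortho}, we get
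\[
\sum_j(\kappa_j+\alpha^2)\langle\e,Y_j\rangle^2\le(1-c)\tau\|\eta\|_{L^2}^2+C|a|^2 .
\]
Together with \eqref{coer1}, this yields
\begin{equation}\label{coer2}
\tau\|\eta\|_{L^2}^2+\langle\LL\e,\e\rangle\ge c\NN^2-C|a|^2,
\end{equation}
and (i) follows for $\rho$ small.

Proof of (ii). From \eqref{syst} and \eqref{ortho},
\begin{align*}
\tfrac12\dot{\mathcal E}={}&-(2\alpha-\rho\tau)\|\eta\|_{L^2}^2-\rho\langle\LL\e,\e\rangle\\
&+\langle S,\eta+\rho\e\rangle-\langle\LL\e,\partial_tR\rangle-3\int R\,\partial_tR\,\e^2 .
\end{align*}
Since $2\rho\le\alpha$, the first line is at most $-\alpha\|\eta\|_{L^2}^2-\rho(c\NN^2-C|a|^2)$ by \eqref{coer2}. The second line is $O(h^{9/10}(\|\eta\|_{L^2}+\NN))$. We conclude by Young's inequality and $\mathcal E\le C\NN^2$.
\end{proof}

\subsection{Motion in a helical strip}\label{S:2.4}
To leading order, \eqref{eq:y} is a gradient flow of $V$. In the cylinder of the variables $(z,\psi)$, the set $\{|\Theta|<\frac\pi2\}$, on which $V>0$, is a strip that winds around infinitely many times. By chirality, it contains no critical point of $V$. Trajectories leave it through both sides, so one of them must remain inside. Along that trajectory $z\to\infty$, which forces $\psi$ to turn, as a screw does. The next lemma makes the first two points precise.

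\begin{lemma}\label{le:strip}
There exists $\Theta_*\in(0,\frac\pi2)$ such that, under \eqref{ortho} and \eqref{regime}, the following hold.
\begin{enumerate}
\item \emph{Monotonicity.} $-\frac{\ud}{\ud t}V(y)\simeq h^2$.
\item \emph{Exit through the sides.} If $|\Theta|=\Theta_*$, then $\frac{\ud}{\ud t}|\Theta|>0$.
\item \emph{Exit along the unstable directions.} If $|a|=h^{4/5}$, then $\frac{\ud}{\ud t}(|a|h^{-4/5})>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:y}, $2\alpha\dot V=-M^{-1}\nabla V\cdot\nabla V+O(h^2/z)$. So (i) follows from Lemma~\ref{le:int} (iii).

By Lemma~\ref{le:int} (iv) and $|\dot y|\lesssim h$,
\[
\dot V=-he^{\varrho}\sin\Theta\;\dot\Theta+O(h^2|\cos\Theta|).
\]
Comparing with (i), we get $\sin\Theta\;\dot\Theta>0$ when $|\cos\Theta|$ is smaller than a fixed constant. This proves (ii) for $\Theta_*$ close to $\frac\pi2$.

Finally, if $|a|=h^{4/5}$, Lemma~\ref{le:dec} gives
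\[
\frac{\ud}{\ud t}\big(|a|^2h^{-8/5}\big)\ge2\min_{\kappa_j>0}\sigma_j-Ch^{1/10}>0 .\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{th:1} and~\ref{th:2}}\label{S:3}

\subsection{Proof of Theorem~\ref{th:2}}
\emph{Initial data.} Let $z_0$ be large, and let $\mathcal D=[-1,1]\times\bar B$, where $\bar B$ is the closed unit ball of $\RR^m$. For $(s,\mathbf b)\in\mathcal D$, set $z(0)=z_0$ and $\theta(0)=0$, and define $\vartheta(0)$ by $\Theta(0)=s\Theta_*$. By \eqref{Yj}, there is a unique $\e_0\in\spn\{Y_j\}$ such that
\[
\zeta_j\langle\e_0,Y_j\rangle=h(z_0)^{4/5}\mathbf b_j\quad\text{if }\kappa_j>0,\qquad \langle\e_0,Y_j\rangle=0\quad\text{if }\kappa_j=0 .
\]
Let $u$ be the solution with $\vec u(0)=(R(y(0))+\e_0,0)$. These data belong to the Schwartz class and depend continuously on $(s,\mathbf b)$. They satisfy \eqref{ortho} and $\NN(0)\lesssim h(z_0)^{4/5}$.

\medskip
\emph{Bootstrap.} Let $T_*\in[0,\infty]$ be the supremum of the times up to which
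\begin{equation}\label{BS}
z\ge\tfrac12z_0,\qquad \NN\le h^{2/3},\qquad |\Theta|\le\Theta_*,\qquad |a|\le h^{4/5}.
\end{equation}
These bounds prevent blow-up. The first two can be strictly improved.

Indeed, $|\Theta|\le\Theta_*$ implies $V\simeq h$. As $V$ decreases, we get $h(z(t))\lesssim h(z_0)$, and thus $z\ge z_0-C$. Next, let $\mathcal F=\mathcal Eh^{-8/5}$. By Lemma~\ref{le:ener} and $|\dot h|\lesssim h^2$, we have $\dot{\mathcal F}\le-\frac c2\mathcal F+C$ whenever $\mathcal F>0$. Since $\mathcal F(0)\lesssim1$, it follows that $\mathcal F\lesssim1$. By coercivity,
\begin{equation}\label{Nfinal}
\NN\lesssim h^{4/5}.
\end{equation}

\emph{Topological argument.} Suppose that $T_*<\infty$ for all $(s,\mathbf b)\in\mathcal D$. The point
\[
\Xi(t)=\big(\Theta/\Theta_*,\;h^{-4/5}a\big)
\]
starts from $(s,\mathbf b)$ and, by the previous step, lies on $\partial\mathcal D$ at time $T_*$. By Lemma~\ref{le:strip} (ii)--(iii), $\Xi$ leaves $\mathcal D$ immediately after it first touches $\partial\mathcal D$. By continuous dependence, $T_*$ is then a continuous function of $(s,\mathbf b)$, which vanishes on $\partial\mathcal D$. So $(s,\mathbf b)\mapsto\Xi(T_*)$ is a retraction of $\mathcal D$ onto $\partial\mathcal D$, in contradiction with Brouwer's theorem. We now fix $(s,\mathbf b)$ such that $T_*=\infty$.

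\medskip
\emph{Asymptotics.} We have $V\simeq h$ and $-\dot V\simeq V^2$, so that $h\simeq t^{-1}$ for $t$ large. This gives the first estimate in \eqref{th2:b} and, with \eqref{Nfinal}, estimate \eqref{th2:a}. Since $\Theta$ is bounded, Lemma~\ref{le:int} (iv) gives
\[
\vartheta-\theta=\iota\omega z+O(1).
\]
By rotation invariance, $(\partial_\theta+\partial_\vartheta)E(R(y))=0$. Adding the last two components of the first equality in \eqref{eq:y}, we obtain
\[
\frac{\ud}{\ud t}\big(2I'z+I_0\theta+2I_1\vartheta\big)=O(h^{4/3})=O(t^{-4/3}).
\]
The quantity in parentheses is therefore bounded. It follows that $\theta=c_*z+O(1)$, with
\[
c_*=-\frac{2(I'+\iota\omega I_1)}{I_0+2I_1}.
\]
By Definition~\ref{def:adm} (iii) and the Cauchy-Schwarz inequality, $|I'|<\omega I_1$. Hence $c_*\ne0$. \qed

\subsection{Proof of Theorem~\ref{th:1}}
Let $\mathcal B$ be the set of values $\beta=2\cos2\gamma$ given by Theorem~\ref{th:3}, and let $u$ be given by Theorem~\ref{th:2}. Since $z\to\infty$ and $H^2\subset L^\infty$, we have $u(t)-q_0^{\theta(t)}\to0$ locally uniformly. The function $\theta$ is continuous and $|\theta(t)|\to\infty$, so the limit points of $u(t)$ are exactly the $q_0^\theta$. They are distinct for $\theta\in\RR/2\pi\mathbb Z$, because $A(q_0^\theta)=A_0(\cos\theta,\sin\theta)$. This proves (i).

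Assume that $u$ resolves with fixed profiles. Given $\theta$, choose $t_n\to\infty$ such that $u(t_n)\to q_0^\theta$ locally. Along a subsequence, exactly one sequence $(\xi_k(t_n))_n$ converges and the others tend to infinity. Hence $q_0^\theta$ is a translate of $p_k$. As there are finitely many $p_k$, two distinct functions $q_0^\theta$ and $q_0^{\theta'}$ are translates of each other. This is impossible, since $\int x\,(q_0^\theta)^2\ud x=0$ for all $\theta$. \qed

\section{Proof of Theorem~\ref{th:3}}\label{S:4}
We obtain $q_0$ by gluing two radial bound states, and $q_1$ by gluing four of them at the vertices of an almost flat tetrahedron.

\subsection{The radial bound state}
\begin{lemma}\label{le:Q}
For $|\gamma|$ small, there is a radial bound state $Q_\gamma$, even in $\gamma$ and of class $\mathcal C^1$ in $\gamma$ with values in $H^2$, such that $Q_0>0$ and $\ker\LL_{Q_\gamma}=\spn\{\partial_jQ_\gamma:j=1,2,3\}$.
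\end{lemma}

\begin{proof}
It is enough to treat $\gamma=0$. Indeed, the implicit function theorem in the radial class then gives $Q_\gamma$, and the dimension of the kernel is upper semicontinuous. So let $P=\mathcal A^2$, where $\mathcal A=1-\Delta$.

\medskip
{\bf Step 1.} By the Riesz rearrangement inequality and the compactness of $H^2_{\rm rad}\subset L^4$, the quotient $\|\mathcal A^{-1}v\|_{L^4}/\|v\|_{L^2}$ has a nonnegative, radially nonincreasing maximizer $v$. After multiplication by a constant, $Q=\mathcal A^{-1}v$ satisfies $\mathcal Av=Q^3$. Thus $Q$ and $v$ are positive, and $Q$ is strictly decreasing. The second variation gives $\LL_Q\ge0$ on $\{Q^3\}^\perp$.

The operator $\mathcal K=Q\mathcal A^{-2}Q$ is compact and nonnegative on $L^2$, and $\mathcal K(Q^2)=Q^2$. If $\mathcal Kg=\kappa g$ with $\kappa>0$ and $0\ne g\perp Q^2$, then $\phi=\mathcal A^{-2}(Qg)$ is orthogonal to $Q^3$, and $\langle\LL_Q\phi,\phi\rangle=\kappa(1-3\kappa)\|g\|_{L^2}^2$. Hence $0\le3\mathcal K\le1$ on $\{Q^2\}^\perp$. Moreover, $\phi\mapsto Q\phi$ is a bijection from $\ker\LL_Q$ to $\ker(3\mathcal K-1)$.

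\medskip
{\bf Step 2.} Let $\mathbf e$ be a unit vector. Since $\Gamma=e^{-|x|}/8\pi$ is strictly decreasing, the restriction of $\mathcal K$ to functions odd in $x\cdot\mathbf e$ has a positive kernel on the half-space $x\cdot\mathbf e>0$. There, $-Q\,\mathbf e\cdot\nabla Q$ is a nonnegative eigenfunction. By the Perron--Frobenius theorem, the elements of $\ker\LL_Q$ that are odd in $x\cdot\mathbf e$ are multiples of $\mathbf e\cdot\nabla Q$. Consequently, an element of $\ker\LL_Q$ orthogonal to all $\partial_jQ$ is invariant by all reflections, that is, radial.

\medskip
{\bf Step 3.} Let $\mathcal C$ be the set of radial $g\in L^2$ such that, for some $r\in[0,\infty]$, $g\ge0$ for $|x|<r$ and $g\le0$ for $|x|>r$. This set is closed and stable under multiplication by $Q$.

It is also stable under $(c-\Delta)^{-1}$ for $c>0$. Indeed, if $f=(c-\Delta)^{-1}g$, then $\int gf=\int|\nabla f|^2+cf^2>0$ on each connected component of $\{f\ne0\}$. So $g$ takes the sign of $f$ somewhere in each component, and a negative component cannot lie at smaller radii than a positive one.

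For every $c>0$, we have
\begin{equation}\label{vQ}
(\mathcal A+c)(v-cQ)=Q(Q^2-c^2)\in\mathcal C .
\end{equation}
Thus $v-cQ\in\mathcal C$ for all $c>0$, which means that $v/Q$ is radially nonincreasing.

\medskip
{\bf Step 4.} Suppose that $\ker(3\mathcal K-1)$ contains a nonzero radial function. For $r>0$, let $g_r=Q^2(\mathbf 1_{|x|<r}-c_r)$, with $c_r\in(0,1)$ chosen so that $g_r\perp Q^2$. These functions belong to $\mathcal C$ and span a dense subspace of the radial part of $\{Q^2\}^\perp$. So, for some $r$, the projection $g=\lim_n(3\mathcal K)^ng_r$ of $g_r$ on $\ker(3\mathcal K-1)$ is nonzero, and it belongs to $\mathcal C$.

Set $f=\mathcal A^{-1}(Qg)\in\mathcal C$ and $\phi=\mathcal A^{-1}f\in\ker\LL_Q$. The identities
\[
\LL_QQ=-2Q^3,\qquad \LL_Q(x\cdot\nabla Q)=4Q^3-4v
\]
give $\langle f,v\rangle=\langle\phi,Q^3\rangle=0$ and $\langle f,Q\rangle=\langle\phi,v\rangle=0$. In particular, $f$ changes sign at some radius $r_*\in(0,\infty)$. Let $c$ be the value of $v/Q$ at $r_*$. Then $f(v-cQ)$ is nonnegative and has zero integral. Hence $v=cQ$ on the nonempty open set $\{f\ne0\}$, and $Q=c$ there by \eqref{vQ}. This contradicts the strict monotonicity of $Q$.
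\end{proof}

\subsection{Interaction of two radial bound states}
Write $Q=Q_\gamma$, and set
\[
w(r)=\langle Q^3,Q(\cdot-r\mathbf e_3)\rangle,\qquad F=\int Q^3e^{\lambda x_3}\ud x,\qquad b(\gamma)=\frac{2\arg F+\gamma}\pi .
\]
By Lemma~\ref{le:decay} (i), $|Q_\gamma|\lesssim e^{-\frac34|x|}$ uniformly for small $\gamma$, so $F$ is of class $\mathcal C^1$ in $\gamma$. At $\gamma=0$, we have $F>0$ and $\partial_\gamma F=i\int Q_0^3x_3\sinh x_3$. Hence $b'(0)>0$.

Next, consider
\[
\Pi(\gamma,\delta)=\frac{\sin\omega\delta}\omega\cdot\frac{2X}{1+X^2},\qquad X=\tfrac95e^{-\mu\delta},
\]
extended by continuity to $\gamma=0$. For $\gamma=0$ and $\delta=\frac32$, we have $\frac25<X<1$ because $e^{3/2}<\frac92$. Thus $\Pi(0,\frac32)>\frac{30}{29}$. We fix $\gamma_0,\delta_0>0$ so small that, for $0\le\gamma\le\gamma_0$ and $|\delta-\frac32|\le\delta_0$,
\begin{equation}\label{gamma0}
F\ne0,\qquad b'(\gamma)>0,\qquad \Pi(\gamma,\delta)>1 .
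\end{equation}
From now on, $I$ is a compact subinterval of $(0,\gamma_0)$ with nonempty interior, and all estimates are uniform for $\gamma\in I$.

\begin{lemma}\label{le:w}
For every large integer $n$, the function $w'$ has a zero $r_n$, continuous in $\gamma\in I$, such that
\[
r_n=\frac\pi\omega(n+b)+O(n^{-1}),\qquad |w''(r)|\gtrsim n^{-1}e^{-\mu r_n}\quad\text{for }|r-r_n|\le n^{-1}.
\]
\end{lemma}

\begin{proof}
We have $w(|x|)=(\Gamma*g)(x)$, where $g=Q^3*Q^3$ is radial and $O(e^{-\frac52\mu|x|})$. For $|x|=r$, Newton's formula for the kernel $e^{-\lambda|x|}/|x|$ reads
\[
\Big(\frac{e^{-\lambda|\cdot|}}{|\cdot|}*g\Big)(x)=\frac{e^{-\lambda r}}r\int_{|x'|<r}g\,\frac{\sinh\lambda|x'|}{\lambda|x'|}+\frac{\sinh\lambda r}{\lambda r}\int_{|x'|>r}g\,\frac{e^{-\lambda|x'|}}{|x'|}.
\]
Over the whole space, the first integral equals $\int ge^{\lambda x_3}=F^2$. Hence $w=\re(c_\Gamma F^2e^{-\lambda r})/r+O(e^{-2\mu r})$, and this expansion can be differentiated twice. With $C_F=|F|^2/(8\pi\mu\omega)$, we obtain
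\begin{align*}
w'(r)&=-C_Fr^{-1}e^{-\mu r}\big[\sin(\omega r-\pi b)+O(r^{-1})\big],\\
w''(r)&=C_Fr^{-1}e^{-\mu r}\big[\sin(\omega r-\pi b-\gamma)+O(r^{-1})\big].
\end{align*}
Since $\sin\gamma\gtrsim1$ on $I$, the lemma follows, the continuity of $r_n$ being a consequence of the implicit function theorem.
\end{proof}

\subsection{Finite-dimensional reduction}
Let $p\in\{1,2\}$ and $\xi=(\xi_1,\dots,\xi_p)\in\RR^{3p}$. Write $\xi_l^*=\Rot_\pi\xi_l$, and set
\[
U=\sum_{l=1}^p\big[Q(\cdot-\xi_l)-Q(\cdot-\xi_l^*)\big].
\]
Let $\Sigma$ be the set of the $2p$ centers, $D$ their minimal distance, and $\iota_x=\pm1$ the sign attached to $x\in\Sigma$. In this subsection, all functions are axially odd, and $\partial_i$ denotes the derivative with respect to the $i$-th coordinate of $\xi$.

\begin{lemma}\label{le:LS}
For $D$ large, there is a smooth map $\xi\mapsto\phi\in H^2$, with $\|\phi\|_{H^2}\lesssim e^{-\nu D}$, such that $q=U+\phi$ and $W(\xi)=E(q)$ have the following properties.
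\begin{enumerate}
\item \emph{Symmetry.} The map $\xi\mapsto q$ commutes with the isometries that preserve the $x_3$-axis.
\item \emph{Expansion.} In the $\mathcal C^2$ sense,
\[
W=2pE(Q)-\sum_{\{x,x'\}\subset\Sigma}\iota_x\iota_{x'}w(|x-x'|)+O(e^{-2\nu D}).
\]
\item \emph{Critical points.} If $\nabla W(\xi)=0$, then $q$ is a bound state. It is non-degenerate if the kernel of the Hessian $W''(\xi)$ has dimension $2$.
\item \emph{Tail.} If $\nabla W(\xi)=0$, $|\xi|\lesssim D$ and $|\xi_{l,3}|\le2$, then, as $D\to\infty$,
\[
A(q)=2F\sum_l\xi_{l,\perp}e^{-\lambda\xi_{l,3}}+o(D).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We solve $\mathcal H(\xi,\phi,c)=0$ for $(\phi,c)\in H^2\times\RR^{3p}$, where
\[
\mathcal H=\Big(E'(U+\phi)-\sum_ic_i\partial_iU,\ (\langle\phi,\partial_iU\rangle)_i\Big)\in H^{-2}\times\RR^{3p}.
\]
The differential of $\mathcal H$ in $(\phi,c)$ at $(0,0)$ is Fredholm of index zero. We claim that its inverse exists and is uniformly bounded for $D$ large.

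Otherwise, there are $D_n\to\infty$ and normalized $(\phi_n,c_n)$ whose images tend to $0$. Testing against $\partial_iU$ gives $c_n\to0$. Any weak limit of $\phi_n$ around a center lies in $\ker\LL_Q$ and is orthogonal to $\nabla Q$, so it vanishes by Lemma~\ref{le:Q}. Then $U^2\phi_n\to0$ in $L^2$. Hence $P\phi_n\to0$ in $H^{-2}$, a contradiction.

The derivatives of $\mathcal H$ are uniformly bounded for bounded $(\phi,c)$, and $\mathcal H(\xi,0,0)$ is $O(e^{-\nu D})$ together with its derivatives in $\xi$. The implicit function theorem gives a unique small solution $(\phi,c)$. Differentiating the equation shows that $(\phi,c)$ and its first two derivatives are $O(e^{-\nu D})$. Uniqueness implies (i).

Proof of (ii). Each term of the polynomial expansion of $E(U+\phi)-E(U)$ contains two factors among $E'(U)$ and $\phi$. This difference is therefore $O(e^{-2\nu D})$ in $\mathcal C^2$. We conclude by \eqref{Esum}.

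Proof of (iii). We have $\nabla W=Nc$, where $N_{il}=\langle\partial_iq,\partial_lU\rangle$ is close to a fixed multiple of the identity. So $c=0$ at a critical point, and $q$ is a bound state. At such a point,
\[
W''=N\,\partial_\xi c,\qquad \LL_q\partial_iq=\sum_l(\partial_ic_l)\,\partial_lU .
\]
Let $f\in\ker\LL_q$. Write $f=\sum_it_i\partial_iq+\tilde f$ with $\tilde f$ orthogonal to all $\partial_lU$. Then $\LL_q\tilde f=-\sum_l(\partial_\xi c\,t)_l\,\partial_lU$. The differential of $\mathcal H$ at $(\phi,0)$ is still invertible, so $\tilde f=0$ and $\partial_\xi c\,t=0$. Thus $\dim\ker\LL_q\le\dim\ker W''$.

Proof of (iv). By Lemma~\ref{le:decay} (i), $|q|+|U|\lesssim e^{-\nu\dist(x,\Sigma)}$ uniformly in $D$. Since $\|\phi\|_{L^\infty}\to0$, it follows that
\[
\Big|q^3(x)-\sum_{x'\in\Sigma}\iota_{x'}Q^3(x-x')\Big|\le o(1)\,e^{-2\nu\dist(x,\Sigma)}.
\]
Moreover, $|x_\perp e^{-\lambda x_3}|\lesssim(D+\dist(x,\Sigma))e^{\mu\dist(x,\Sigma)}$, and $2\nu>\mu$. It remains to observe that $\int Q^3(x-x')x_\perp e^{-\lambda x_3}\ud x=Fx'_\perp e^{-\lambda x_3'}$, since $Q$ is radial.
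\end{proof}

\subsection{End of the proof of Theorem~\ref{th:3}}
It suffices to show that an admissible pair exists for all $\gamma$ in a nonempty open subset of $I$.

\medskip
{\bf Step 1.} \emph{Construction of $q_0$.} Let $p=1$. By Lemma~\ref{le:LS} (i)--(ii), $W$ depends only on $d=2|\xi_{1,\perp}|$, and
\[
W=2E(Q)+w(d)+O(e^{-2\nu d})\quad\text{in }\mathcal C^2 .
\]
By Lemma~\ref{le:w}, for $n$ large, this function of $d$ has a non-degenerate critical point near $r_n$. Taking $\xi_1=(d/2,0,0)$, we obtain a non-degenerate bound state $q_0$, which is even in $x_2$ and in $x_3$. Hence $A(q_0)=(A_0,0)$, and $A_0=Fd+o(d)\ne0$. This works for all $\gamma\in I$.

\medskip
{\bf Step 2.} \emph{Choice of the edge lengths.} For large integers $k,n$, set
\[
\mathcal T(\gamma)=r_n^2-\tfrac14\big(r_{5k}^2+r_{9k}^2\big).
\]
By Lemma~\ref{le:w}, if $n\simeq k$,
\[
\frac\omega\pi\Big(r_n-\tfrac12\sqrt{r_{5k}^2+r_{9k}^2}\Big)=n-\frac{\sqrt{106}}2k+\Big(1-\frac7{\sqrt{106}}\Big)b(\gamma)+O(k^{-1}).
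\]
Let $\gamma_*$ be an interior point of $I$. As $\sqrt{106}$ is irrational, there is a sequence of pairs $(k,n)$ with $k\to\infty$ along which the right-hand side tends to $0$ at $\gamma=\gamma_*$. Since $b$ is strictly increasing, $\mathcal T$ then tends to $-\infty$ at the left endpoint of $I$ and to $+\infty$ at the right endpoint. By continuity, for $k$ large in this sequence, the set
\[
I_k=\big\{\gamma\in\operatorname{int}I:\ \mathcal T(\gamma)>0,\ |\sqrt{\mathcal T(\gamma)}-\tfrac32|<\tfrac12\delta_0\big\}
\]
is open and nonempty. Let $\gamma\in I_k$.

\medskip
{\bf Step 3.} \emph{Construction of $q_1$.} Let $p=2$, and consider the four distances
\[
d_l=|\xi_l-\xi_l^*|\quad(l=1,2),\qquad s_+=|\xi_1-\xi_2|,\qquad s_-=|\xi_1-\xi_2^*| .
\]
Let $(d_1,d_2,s_+,s_-)$ vary in the cube of center $(r_{5k},r_{9k},r_n,r_n)$ and half-side $k^{-2}$. These distances are realized by
\[
\xi_1=\big(\tfrac12d_1,0,0\big),\qquad \xi_2=\big(\tfrac12d_2\cos\varphi,\tfrac12d_2\sin\varphi,\delta\big),
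\]
where $\varphi\in(0,\pi)$ and $\delta>0$ are defined by
\[
\cos\varphi=\frac{s_-^2-s_+^2}{d_1d_2},\qquad \delta^2=\frac{s_+^2+s_-^2}2-\frac{d_1^2+d_2^2}4 .
\]
On the cube, $\varphi=\frac\pi2+o(1)$, $|\delta-\frac32|\le\delta_0$, and the derivatives of $\xi$ of order at most $2$ are $O(k^2)$. Together with the rotations about the axis and the translations along it, which leave $W$ invariant, the four distances form local coordinates on $\RR^6$.

Since $\sqrt{106}/2>5$, we have $D=d_1$. Lemma~\ref{le:LS} (ii) gives, in $\mathcal C^2$ of the cube,
\[
W=4E(Q)+w(d_1)+w(d_2)-2w(s_+)+2w(s_-)+O\big(k^4e^{-2\nu r_{5k}}\big).
\]
The gradient of the explicit part vanishes at the center. By Lemma~\ref{le:w}, its Hessian is diagonal with entries of size at least $ck^{-1}e^{-\mu r_{9k}}$ throughout the cube. Now $2\nu=\frac{19}{10}\mu$ and $r_{9k}=\frac95r_{5k}+O(1)$. So the error is exponentially small in $k$ compared with $e^{-\mu r_{9k}}$.

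It follows that each partial derivative of $W$ has opposite signs on the two corresponding faces of the cube. By the Poincar\'e--Miranda theorem, $W$ has a critical point in the cube. The Hessian in the four distances is invertible there. By Lemma~\ref{le:LS} (iii), we obtain a non-degenerate bound state $q_1$.

\medskip
{\bf Step 4.} \emph{Admissibility.} By Lemma~\ref{le:LS} (iv), as $k\to\infty$,
\[
A(q_1)=Fd_1\big[\big(1,\tfrac95e^{-\lambda\delta}\big)+o(1)\big],\qquad\text{and so}\qquad \frac{2|J(q_1)|}{\omega|A(q_1)|^2}=\Pi(\gamma,\delta)+o(1).
\]
By \eqref{gamma0} and compactness, condition (ii) of Definition~\ref{def:adm} holds for $k$ large.

Finally, $\|\partial_3q_1\|_{L^2}$ is bounded. On the unit ball centered at $\xi_1$, we have $\Omega q_1=\frac12d_1\partial_2Q(\cdot-\xi_1)+o(k)$ in $L^2$. Thus $\|\Omega q_1\|_{L^2}\gtrsim k$, and condition (iii) holds for $k$ large. All these estimates are uniform in $\gamma$. Hence, for one large $k$, the pair $(q_0,q_1)$ is admissible for every $\gamma\in I_k$. \qed

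\end{document}
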